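\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Nuclearity and finite entanglement for scaling limits\\ of interacting lattice quantum fields}
\author{Claude}
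\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that scaling limits of the Hamiltonian lattice $\Phi^4$ model in $1+1$ and $2+1$ dimensions satisfy the nuclearity conditions of Buchholz--Wichmann and Buchholz--Porrmann. The result holds in infinite volume, for all values of the coupling constant and of the renormalized mass parameter, with a bound of Stefan--Boltzmann type. As a consequence, the vacuum mutual information between a bounded region and the outside of a neighborhood of it is finite. The main step applies to scalar lattice fields with any polynomial potential in any dimension: reflection positivity turns a bound on the partition functions of tori into finite-rank approximations of the local algebras, uniformly in the lattice spacing and the volume.
\end{abstract}

\section{Introduction}

Operator-algebraic renormalization describes a continuum quantum field as a limit of lattice systems. Morinelli, Morsella, Stottmeister and Tanimoto \cite{MMST} carried out this program for the free scalar field. Their outlook names two further tasks: the treatment of interacting models, and the entropy of local algebras, approached through type I factors. On a lattice, a bounded region contains finitely many oscillators and its algebra is of type I. Both properties are lost in the limit. What should remain is that a bounded region supports few states of bounded energy.

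The precise form of this expectation is the nuclearity condition of Buchholz and Wichmann \cite{BW}. It requires the maps $A\mapsto e^{-\beta H}A\Omega$ on the local algebras to be nuclear, with a norm that grows like a partition function as $\beta\to0$. Buchholz and Porrmann \cite{BP} studied the stronger condition on $A\mapsto e^{-\beta H}Ae^{-\beta H}$. Nuclearity is the standard hypothesis behind the split property \cite{BDF}, the existence of equilibrium states \cite{BJu}, and the finiteness of entanglement measures \cite{HS,PW}.

It has been verified for free fields \cite{BW,BP}, and for chiral conformal theories under a trace class condition \cite{BDL07}. A modular version is central to the construction of integrable models \cite{Le}. For the models of constructive field theory one knows the local Fock property in two dimensions \cite{GJ}, and Barashkov and Gunaratnam \cite{BG} have shown that the $\Phi^4_3$ Hamiltonian on a torus has discrete spectrum. We are not aware of a proof of nuclearity for one of these models in infinite volume, or of a proof of finite mutual information for an interacting theory in more than two spacetime dimensions. There are two obstacles. The spectrum of $H$ is continuous, so no trace is available. Moreover, the condition concerns arbitrary bounded local operators, which estimates on correlation functions do not reach.

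\subsection*{Summary of the formulation and results}

We consider the lattice Hamiltonians
\[
H=\vep^d\sum_x\Big(\tfrac12\Pi_x^2+\tfrac12|\nabla\Phi|_x^2+\tfrac\lambda4\Phi_x^4+\tfrac12(\mu+c_\vep)\Phi_x^2\Big),\qquad d=1,2,
\]
with the usual mass counterterm $c_\vep$. The parameters $\lambda>0$ and $\mu\in\RR$ are arbitrary, so the critical point and the two-phase region are included. Letting $\vep\to0$ and the volume tend to infinity along an ultrafilter, we obtain a net $\cO\mapsto\cA(\cO)$ with Hamiltonian $H\ge0$ and vacuum $\Omega$. We show (Theorem \ref{thm:main}):
\begin{itemize}
\item[(1)] For $\cO$ of size $r\ge1$ and $\beta\le1$, the map $A\mapsto e^{-\beta H}Ae^{-\beta H}$ on $\cA(\cO)$ is $p$-nuclear for every $0<p\le1$, with norm at most $\exp(C_p(r/\beta)^d)$.
\item[(2)] If $\cO_1$ lies well inside $\cO_2$, the product map $\cA(\cO_1)\otimes\cA(\cO_2)'\to\cB(\cH)$ is normal, that is, the inclusion is quasi-split.
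\item[(3)] The vacuum mutual information of $\cA(\cO_1)$ and $\cA(\cO_2)'$ is finite. It is bounded by a power of the ratio between the size of $\cO_1$ and the separation.
\end{itemize}
All three follow from a lattice statement that holds for every potential and dimension (Theorem \ref{thm:lattice}). The chessboard estimate \cite{FILS} bounds $\|e^{-\beta H}ae^{-\beta H}\|$, in any volume, by the partition function of a small torus that contains $2^{d+1}$ mirror images of $a$. This is a polynomial in $a$, similar to a Gowers box norm. Across each of its $d+1$ reflection planes it has approximately finite rank, because the transfer operator in that direction is of trace class. Eliminating half of the copies of $a$ at each plane leaves finitely many \emph{linear} functionals, and these give the finite-rank approximation.

The limit is a continuum net in a sense close to that of \cite{MMST}: it is translation covariant, has positive energy and has a finite speed of propagation. We do not prove that it is independent of the ultrafilter, or that it is Lorentz covariant. For this reason we obtain an intermediate type I \emph{factor} only under the additional hypotheses of Remark \ref{rem:split}.

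Section \ref{sec:pre} fixes notation and recalls the tools. Section \ref{sec:lattice} proves nuclearity on the lattice from a bound on partition functions, and Section \ref{sec:sb} establishes this bound for $\Phi^4$. Section \ref{sec:limit} passes to the continuum. Section \ref{sec:out} lists open problems.

\section{Preliminaries}\label{sec:pre}

\subsection{Lattice fields on tori}

Let $D=d+1$ and $\vep=2^{-N}$. A number is called \emph{dyadic} if it is an integer power of $2$. A \emph{torus} $T$ is given by dyadic periods $L_0,\dots,L_d\ge4\vep$. As a set, $T=(\RR/L_0\ZZ)\times\Lambda$ with $\Lambda=\prod_{j\ge1}\vep\ZZ/L_j\ZZ$. We write $|T|=\prod_jL_j$ and $\int dp=\int dt\,\vep^d\sum_x$, and $|p|$ is the distance of $p$ to the origin in the maximum norm.

Let $V$ be a polynomial of even degree $\ge2$ with positive leading coefficient. On $L^2(\RR^\Lambda)$ we set
\[
H_\Lambda=\vep^d\sum_{x\in\Lambda}\Big(\tfrac12\Pi_x^2+\tfrac12|\nabla\Phi|_x^2+V(\Phi_x)\Big),\qquad[\Phi_x,\Pi_y]=i\vep^{-d}\delta_{xy},\qquad Z(T)=\Tr e^{-L_0H_\Lambda}.
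\]
The lowest eigenvalue is $E_\Lambda$. As we recall in Section \ref{sec:transfer},
\begin{equation}\label{eq:doubling}
|T|^{-1}\log Z(T)\ \text{ does not increase when a period is doubled.}
\end{equation}
This quantity is bounded below. We add a constant to $V$ so that its infimum, the infinite volume pressure, is zero. Then $Z(T)\ge1$ and $E_\Lambda\le0$.

\begin{definition}\label{def:sb}
The model satisfies the \emph{Stefan--Boltzmann bound} with constant $K$ if
\[
\log Z(T)\le K(r/b)^d
\]
whenever $b\le1\le r$ are dyadic, and $T$ has time period $b$ and spatial periods in $[b,r]$.
\end{definition}

\subsection{Nuclear maps}

Let $\Theta$ be a normal linear map from a von Neumann algebra into $\cB(\cH)$ or $\cH$. For $0<p\le1$ we put
\[
\|\Theta\|_p^p=\inf\sum_i\|\varphi_i\|^p\|R_i\|^p ,
\]
with the infimum over all decompositions $\Theta=\sum_i\varphi_i(\cdot)R_i$ with normal functionals $\varphi_i$. This quantity is countably subadditive. Composition with a bounded linear map increases $\|\Theta\|_p$ at most by the norm of that map. The \emph{widths} of $\Theta$ are
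\[
d_n(\Theta)=\inf_{\dim W\le n}\ \sup_{\|a\|\le1}\dist(\Theta(a),W).
\]
We use two standard facts of Auerbach type.

\begin{lemma}\label{lem:widths}
If $d_n(\Theta)\le\kappa(1+n)^{-\gamma}$ for all $n\ge0$, with $\gamma>1+1/p$, then $\|\Theta\|_p\le C_{p,\gamma}\kappa$.
\end{lemma}
\begin{proof}
By Auerbach's lemma, a subspace of dimension $n$ is the range of a weak* continuous projection of norm at most $2n$. Hence there are normal maps $\Theta_j$ of rank at most $2^j$ with $\|\Theta-\Theta_j\|\le C\kappa2^{j(1-\gamma)}$. By the same lemma, $\Theta_{j+1}-\Theta_j$ is a sum of at most $2^{j+2}$ normal maps of rank one, each of norm at most $\|\Theta_{j+1}-\Theta_j\|$. The same holds for $\Theta_0$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:span}
Let $S$ be a bounded subset of a real Hilbert space, lying within distance $\eta$ of a subspace of dimension $k$. There are $s_1,\dots,s_k\in S$ such that every $s\in S$ satisfies $\|s-\sum_ic_is_i\|\le(2k+1)\eta$ for some $|c_i|\le2$.
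\end{lemma}
\begin{proof}
Let $P$ project onto the subspace. Choose $s_i\in S$ such that the $Ps_i$ form a basis of the span of $PS$ whose determinant is at least half of the supremum. By Cramer's rule, $Ps=\sum c_iPs_i$ with $|c_i|\le2$.
\end{proof}

\subsection{The $\Phi^4$ model and its correlation inequalities}

Let $d\in\{1,2\}$, and let $C_m$ be the kernel of $(-\Delta+m^2)^{-1}$ on $\RR\times\vep\ZZ^d$. The $\Phi^4$ model is defined, up to the additive constant, by
\begin{equation}\label{eq:phi4}
V(\Phi)=\tfrac\lambda4\Phi^4+\tfrac12(\mu+c_\vep)\Phi^2,\qquad c_\vep=-3\lambda C_1(0)+6\lambda^2\int C_1^3 .
\end{equation}
For this model, $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\vep$ and of the torus, and $\vep$ is assumed small. In particular $|c_\vep|\lesssim\vep^{-1}$.

Let $\langle\cdot\rangle$ be the Feynman--Kac measure on $T$. We write $G=G^T_\mu$ for its two-point function and $U_4$ for its fourth cumulant, and we set $\chi=\int G$ and $B=\int G^2$. The following inequalities hold for finite ferromagnetic $\Phi^4$ systems. They pass to continuous time by the Trotter formula.
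\begin{itemize}
\item \emph{Griffiths and GHS} \cite{SG}. Correlations are non-negative, and they decrease when the coefficient of $\Phi^2$ or of $\Phi^4$ increases. Moreover,
\begin{equation}\label{eq:ghs}
\langle e^{\Phi(h)}\rangle\le\exp\big(\tfrac12\langle\Phi(|h|)^2\rangle\big).
\end{equation}
\item \emph{Infrared bound} \cite{FSS}. For the Fourier coefficients,
\begin{equation}\label{eq:ir}
0\le\hat G(k)\le\min(\chi,C|k|^{-2}).
\end{equation}
\item \emph{Lebowitz and skeleton inequalities} \cite{BFS1}. One has $U_4\le0$ and
\begin{equation}\label{eq:skel}
0\le U_4(p_1,\dots,p_4)+6\lambda\int\prod_iG(p_i-u)\,du\le18\lambda^2(\mathcal L_{12|34}+\mathcal L_{13|24}+\mathcal L_{14|23}),
\end{equation}
where $\mathcal L_{12|34}=\iint G(p_1-u)G(p_2-u)G(u-v)^2G(p_3-v)G(p_4-v)\,du\,dv$.
\end{itemize}
Since $-\partial_\mu G(p)=(G*G)(p)+\frac12\int U_4(0,p,z,z)\,dz$ and $G*G\le B$, it follows that
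\begin{equation}\label{eq:diff}
-\partial_\mu G\le G*G,\qquad-\partial_\mu\chi\le\chi^2,\qquad-\partial_\mu\chi\le\chi^2(1-3\lambda B+27\lambda^2B^2).
\end{equation}

\section{Nuclearity from reflection positivity}\label{sec:lattice}

In this section $d\ge1$ and $V$ are arbitrary.

\subsection{Transfer operators with insertions}\label{sec:transfer}

Let $O$ be a cube of lattice sites. Let $\cE$ be the real vector space of finite-rank operators on $L^2(\RR^O)$ with real, continuous, compactly supported kernels, equipped with the operator norm. Every contraction with real kernel is a strong limit of contractions in $\cE$.

Consider the trace of a product of operators $e^{-tH_\Lambda}$ and of copies of elements of $\cE$. By the Feynman--Kac formula it is the total mass of a finite signed measure on periodic paths. At the time of an insertion the path jumps on the corresponding sites, and the jump is weighted by the kernel.

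Fix a direction $j\ge1$ and all periods other than $L_j$. A \emph{layer} consists of the sites with a given coordinate $x_j$. The bonds between two adjacent layers, with paths $u$ and $u'$, contribute the factor
\[
\exp\Big(-\tfrac12\vep^{d-2}\sum_x\int|u_x(t)-u'_x(t)|^2dt\Big).
\]
This kernel is positive definite, so it equals $\langle e(u),e(u')\rangle$ for unit vectors $e(u)$ in a real Hilbert space. Given a slab of consecutive layers, possibly with insertions, let $\mathfrak m$ be its path measure, omitting the bonds that leave the slab. We associate with it the trace class operator
\[
X=\int d\mathfrak m\ |e(u_{\rm first})\rangle\langle e(u_{\rm last})| .
\]
Four properties are immediate:
\begin{itemize}
\item placing slabs next to each other multiplies the operators;
\item the trace closes the slab to a torus;
\item the mirror image of a slab gives the transpose $X^t$;
\item an empty layer gives a positive operator.
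\end{itemize}
For $j=0$ the same rules hold, with $X$ a product of heat operators and insertions. Here the mirror image reverses time and transposes the kernels. Since $\Tr X^2\le(\Tr X)^2$ for $X\ge0$, we obtain \eqref{eq:doubling}.

\subsection{The chessboard estimate}

Let $\beta$ and $r$ be dyadic. Let $Q$ be the product of a time interval of length $2\beta$ and a cube of side $2r$, and let $O$ be the concentric cube of side $r$. To \emph{insert $a$ into $Q$} means to place $a$ on $O$ at the midpoint of the time interval.

Suppose that $T$ is tiled by translates of $Q$, with an even number of tiles in each direction. We identify each tile with $Q$ by successive reflections in faces. We write $Z_T[a]$ for the partition function with $a$ inserted into every tile. The smallest such torus is
\[
T_Q=(4\beta,4r,\dots,4r),
\]
and it has $2^D$ tiles. The next statement is the chessboard estimate \cite{FILS} in the form we need.

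\begin{proposition}\label{prop:chess}
Let $\Lambda$ have periods $\ge4r$. For every bounded operator $a$ on $L^2(\RR^O)$ with real kernel,
\[
\big\|e^{-\beta(H_\Lambda-E_\Lambda)}\,a\,e^{-\beta(H_\Lambda-E_\Lambda)}\big\|\le Z_{T_Q}[a]^{1/2^D}.
\]
\end{proposition}
\begin{proof}
The heat operators are of trace class, so both sides are continuous under bounded strong limits. We may therefore assume $a\in\cE$. Let $\Lambda$ consist of $s$ spatial tiles, and let $T$ have $n$ tiles in the time direction. Insert $a$ into one column of $n$ tiles, and nothing elsewhere. The resulting partition function is $\Tr(XX^t)^{n/2}$, with $X=e^{-\beta H_\Lambda}ae^{-\beta H_\Lambda}$.

In a direction with $l$ tiles, H\"older's inequality for Schatten norms gives
\[
|\Tr(X_1X_2^t\cdots X_{l-1}X_l^t)|\le\prod_i\|X_i\|_l .
\]
Here $\|X_i\|_l^l$ is the partition function in which the $i$-th slab is repeated by reflection. Applying this in every spatial direction, we find
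\[
\Tr(XX^t)^{n/2}\le Z_T[a]^{1/s}\,Z(T)^{1-1/s}.
\]
The inequality $\|\cdot\|_l\le\|\cdot\|_2$, used in all $D$ directions, gives $Z_T[a]\le Z_{T_Q}[a]^{ns/2^D}$. We take $n$-th roots and let $n\to\infty$. This yields $\|X\|\le Z_{T_Q}[a]^{1/2^D}e^{-2\beta E_\Lambda(1-1/s)}$, and $E_\Lambda\le0$ finishes the proof.
\end{proof}

\subsection{Finite-rank approximation of the local algebras}

\begin{theorem}\label{thm:lattice}
Assume the Stefan--Boltzmann bound with constant $K$. For every $\gamma>0$ there is $C=C(\gamma,d)$ with the following property. Let $r\ge1$ and $C\vep\le\beta\le1$ be dyadic, and let $\Lambda$ have periods $\ge4r$. Then the map
\[
\Theta(a)=e^{-\beta(H_\Lambda-E_\Lambda)}\,a\,e^{-\beta(H_\Lambda-E_\Lambda)},\qquad a\in\cB(L^2(\RR^O)),
\]
satisfies $d_n(\Theta)\le\exp\big(C(1+K)(r/\beta)^d\big)\,(1+n)^{-\gamma}$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Let $q\le1$ be dyadic, to be chosen later, and put $b=q\beta/2$. We assume $b\ge4\vep$. By \eqref{eq:doubling} and Definition \ref{def:sb}, every torus with time period in $[b,4\beta]$ and spatial periods in $[b,4r]$ satisfies
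\[
Z(T)\le\cZ:=\exp\big(8q^{-1}K(4r/b)^d\big).
\]
Label the tiles of $T_Q$ by $\nu\in\{0,1\}^D$. For a tuple $\mathbf a=(a_\nu)$ in $\cE$, let $F(\mathbf a)$ be the partition function with $a_\nu$ inserted into the tile $\nu$. The form $F$ is multilinear. Below, all tuples have entries in the unit ball $\cE_1$ of $\cE$.

\emph{Step 1: each half of the torus has approximately finite rank.}
Fix $j\in\{0,\dots,d\}$. Split $\mathbf a$ into the halves $\mathbf a^0$ and $\mathbf a^1$, on which $\nu_j=0$ and $\nu_j=1$. Then
\[
F(\mathbf a)=\Tr\big(X_j(\mathbf a^0)X_j(\mathbf a^1)^t\big),
\]
where $X_j$ is the operator of a slab that is one tile thick. This slab has empty margins, so that
\[
X_j=S\,X_j'\,S,\qquad S\ge0 .
\]
Here $X_j'$ is the central half of the slab, and $S$ is an empty slab. Its thickness is $r/2$ if $j\ge1$, and $\beta/2$ if $j=0$.

Both $\|X_j\|_2^2$ and $\|X_j'\|_2^2$ are partition functions with insertions. Written as traces in the time direction, they have the form $\Tr(e^{-tH}Ae^{-tH}A')$ with contractions $A,A'$. They are thus at most $\Tr e^{-2tH}\le\cZ$. Likewise, $\Tr S^q$ is the partition function of an empty torus, so $\Tr S^q\le\cZ$.

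Let $\sigma_1\ge\sigma_2\ge\dots$ be the singular values of the map $X'\mapsto SX'S$ on Hilbert--Schmidt operators. They satisfy $\sum_i\sigma_i^q=(\Tr S^q)^2\le\cZ^2$. Hence, for every $k\ge1$, all the operators $X_j(\mathbf a^1)$ lie within Hilbert--Schmidt distance
\[
\eta=\cZ^{1/2+2/q}\,k^{-1/q}
\]
of a single subspace of dimension $k$.

\emph{Step 2: one half is replaced by fixed operators.}
By Lemma \ref{lem:span} there are half-tuples $\mathbf g^{j,1},\dots,\mathbf g^{j,k}$ such that every $X_j(\mathbf a^1)$ is a combination of the $X_j(\mathbf g^{j,i})$, with coefficients at most $2$ in modulus and error at most $3k\eta$. Let $\mathbf a^{(j,i)}$ be the tuple $\mathbf a$ with its half $\nu_j=1$ replaced by $\mathbf g^{j,i}$. Then, for every tuple $\mathbf a$,
\begin{equation}\label{eq:replace}
|F(\mathbf a)|\le2\sum_{i=1}^k|F(\mathbf a^{(j,i)})|+3k\eta\,\cZ^{1/2}.
\end{equation}

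\emph{Step 3: iteration.}
Start from the constant tuple $a_\nu=a$, and apply \eqref{eq:replace} for $j=0,1,\dots,d$ in turn. After the last step, every entry with $\nu\ne0$ has been replaced by an operator that does not depend on $a$. We obtain $n=k^D$ \emph{linear} functionals $f_1,\dots,f_n$ on $\cE$ such that
\[
Z_{T_Q}[a]\le2^D\sum_{i=1}^n|f_i(a)|+C\,n\,\eta\,\cZ^{1/2},\qquad a\in\cE_1 .
\]
By Proposition \ref{prop:chess}, the restriction of $\Theta$ to the common kernel of the $f_i$ has norm at most $(Cn\eta\cZ^{1/2})^{1/2^D}$.

Apply Lemma \ref{lem:span}, with distance zero, to the image of $\cE_1$ under $(f_1,\dots,f_n)$. It gives $e_1,\dots,e_n\in\cE_1$ such that every $a\in\cE_1$ differs from a combination of the $e_i$ by an element of the common kernel of norm at most $2n+1$. The resulting bound on the distance of $\Theta(a)$ to the span of the $\Theta(e_i)$ extends to all contractions, by taking strong limits and real and imaginary parts of kernels. Thus
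\[
d_n(\Theta)\le C\,\cZ^{(1+2/q)/2^D}\;n^{\,1+(1-1/(qD))/2^D},\qquad n=k^D .
\]
We choose $q$ so small that the exponent of $n$ is at most $-\gamma$. The remaining $n$ follow because $d_n$ is non-increasing and $d_0\le1$.
\end{proof}

\section{The Stefan--Boltzmann bound for the $\Phi^4$ model}\label{sec:sb}

From now on $d\in\{1,2\}$ and $V$ is given by \eqref{eq:phi4}. We compare a torus with its large covers by differentiating with respect to $\mu$.

\subsection{A covering inequality}

The following bound by the method of images has a counterpart for the Ising model in \cite{LPS}. Our proof uses the variables of Ellis and Monroe \cite{EM}.

\begin{lemma}\label{lem:cover}
Suppose that each period of $T'$ is a multiple of the corresponding period of $T$. Then $G^T(p)\le\sum_{p'}G^{T'}(p')$, where $p'$ runs over the lifts of $p$. In particular, $\chi^T\le\chi^{T'}$.
\end{lemma}
\begin{proof}
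It suffices to treat a double cover, with discretized time. Take two independent fields $\phi_1,\phi_2$ on $T$. Take a third one on $T'$, and call its values on the two sheets $\phi_3,\phi_4$. Put
\[
t=\tfrac{\phi_1+\phi_2}{\sqrt2},\quad q=\tfrac{\phi_1-\phi_2}{\sqrt2},\quad t'=\tfrac{\phi_3+\phi_4}{\sqrt2},\quad q'=\tfrac{\phi_3-\phi_4}{\sqrt2},
\]
\[
\alpha=\tfrac{t'+t}{\sqrt2},\quad\beta=\tfrac{t'-t}{\sqrt2},\quad\gamma=\tfrac{q+q'}{\sqrt2},\quad\delta=\tfrac{q-q'}{\sqrt2}.
\]
Consider the logarithm of the joint density. A bond $uv$ that does not change sheets contributes a positive multiple of $\alpha_u\alpha_v+\beta_u\beta_v+\gamma_u\gamma_v+\delta_u\delta_v$. A bond that changes sheets contributes a positive multiple of $\alpha_u\alpha_v+\beta_u\beta_v+\gamma_u\delta_v+\delta_u\gamma_v$. Each site contributes a function that is even in each of the four variables, plus a positive multiple of $\alpha\beta\gamma\delta$.

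Expanding the exponential, we see that all moments of these variables are non-negative. Therefore
\[
\sum_{p'}G^{T'}(p')-G^T(p)=\langle t_0't_p'-t_0t_p\rangle=\langle\alpha_0\beta_p+\beta_0\alpha_p\rangle\ge0 .\qedhere
\]
\end{proof}

\subsection{Large mass}

The next lemma is the argument of Brydges, Fr\"ohlich and Sokal \cite{BFS2}, see also \cite{BD}. We need it in continuous time and with exponential weights. Put $\rho(m)=m^{d-3}(1+\log m)$, and let $C_m^T$ be the free propagator on $T$.

\begin{lemma}\label{lem:bfs}
There are $\theta>0$ and $m_0=m_0(\lambda)\ge1$ such that, for $m_0\le m\le\vep^{-1}$ and every torus with periods $\ge1/m$,
\[
|G^T_{m^2}(p)-C^T_m(p)|\lesssim\rho(m)\,m^{d-1}e^{-\theta m|p|}.
\]
\end{lemma}
\begin{proof}
Rescale lengths so that $m=1$. The coupling becomes $g=\lambda m^{d-3}$, the spacing becomes $\vep'=m\vep\le1$, and the periods are at least $1$. The usual heat kernel bounds give, for some $\theta>0$,
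\[
0\le C(p)\lesssim(|p|+\vep')^{-D/3}e^{-4\theta|p|}.
\]
Integration by parts, combined with \eqref{eq:skel} for $U_4(0,p,p,p)$, gives
\begin{equation}\label{eq:sd}
G-C=-\alpha\,C*G+6g^2\int G(u)^3\big[(C*G)(\cdot-u)-C*G\big]du-C*R .
\end{equation}
Here
\[
\alpha=m^{-2}c_\vep+3gG(0)-6g^2\int G^3,\qquad0\le R\le54g^3\,J*G,\qquad J=G\cdot(G^2*G^2).
\]
Let $Y=\sup_pe^{\theta|p|}|G(p)-C(p)|$, and suppose that $Y\le1$. Then $G(p)\lesssim((|p|+\vep')^{-D/3}+1)e^{-\theta|p|}$. We estimate the three terms in \eqref{eq:sd}.

\emph{The first term.} We have $C*G\lesssim e^{-\theta|p|}$. Replacing $G$ by $C$ changes $\alpha$ by $O(g+g^2)$. After this replacement, $\alpha$ is given in the original units by
\[
m^{-2}\Big[3\lambda\big(C_m^T(0)-C_1(0)\big)-6\lambda^2\Big(\int(C_m^T)^3-\int C_1^3\Big)\Big].
\]
The first difference is $O(m^{d-1}(1+\log m))$ and the second is $O(1+\log m)$. Hence $|\alpha|\lesssim\rho(m)$.

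\emph{The third term.} We have $J(p)\lesssim((|p|+\vep')^{-2D/3}+1)e^{-2\theta|p|}$, so that $\int Je^{\theta|p|}\lesssim1$. Thus $C*R\lesssim g^3e^{-\theta|p|}$.

\emph{The second term.} For $|u|\ge1$ the bracket is $\lesssim e^{\theta|u|}e^{-\theta|p|}$. For $|u|\le1$ put $\Delta_u=C(\cdot-u)-C$. By Plancherel's formula, $\|\Delta_u\|_2\lesssim|u|^{1/4}$. With $h(v)=e^{\theta|v|}((|p-v|+\vep')^{-D/3}+1)$, H\"older's inequality gives
\[
e^{\theta|p|}\,|(\Delta_u*G)(p)|\lesssim\|\Delta_u\|_2^{1/2}\,\big\||\Delta_u|^{1/2}h\big\|_{4/3}\lesssim|u|^{1/8}.
\]
The last norm is bounded because its integrand decays exponentially and has singularities of total order $2D/3$. Since $\int G(u)^3\min(|u|^{1/8},1)e^{\theta|u|}du\lesssim1$, the second term is $\lesssim g^2e^{-\theta|p|}$.

Thus $Y\le1$ implies $Y\lesssim\rho(m)$, and hence $Y\le\frac12$ for $m\ge m_0$. These bounds are uniform for couplings in $[0,\lambda]$. On a fixed torus, $Y$ is continuous in the coupling and vanishes at coupling zero. So $Y\le1$ holds throughout.
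\end{proof}

For $\mu\ge\vep^{-2}$ we have $\mu+c_\vep\ge\mu/2$. Griffiths' inequality then bounds $G_\mu$ by the free propagator of squared mass $\mu/2$. By the heat kernel representation, the integral of this propagator over $\mu\ge\vep^{-2}$ is $\lesssim\vep^{-D}e^{-c|p|/\vep}$ for $|p|\ge\vep$. Together with Lemma \ref{lem:bfs}, this shows that on all tori with periods $\ge1$
\begin{equation}\label{eq:intG}
\int_{m_0^2}^\infty G^T_\mu(p)\,d\mu\lesssim|p|^{-D}e^{-c|p|},\qquad|p|\ge\vep .
\end{equation}

\subsection{Arbitrary mass on a small torus}

For negative $\mu$ the constant mode is stabilized only by the quartic term. On a small torus this effect can be read off from \eqref{eq:diff}.

\begin{lemma}\label{lem:small}
For every $\lambda>0$ and $\mu\in\RR$ there is a dyadic $L_*\le1$ such that $\chi^T_\mu\lesssim1$ for all tori with periods $\le L_*$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cover} it suffices to treat a cube of side $L$. Rescale it to side $1$. The coupling becomes $g=\lambda L^{3-d}$, and we must bound $\chi(s)$ at the mass parameter $s=\mu L^2$. We take $L$ small.

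Lemma \ref{lem:bfs} with $m=1/L$ gives $\chi(1)=1+O(\rho(1/L))$. Both $\rho(1/L)$ and $|\mu|L^2$ are $o(\sq rt{g})$ as $L\to0$. By \eqref{eq:ir}, $\chi^2\le B\le\chi^2+C$.

Put $\chi_*=(36g)^{-1/2}$. If $\chi(\mu L^2)\le\chi_*$, we are done. Otherwise $\chi(s_*)=\chi_*$ for some $s_*\in(\mu L^2,1)$. On $[s_*,1]$ we have $gB\le1/18$, so \eqref{eq:diff} gives
\[
\partial_s(\chi^{-1}-s)\le-\tfrac32g\chi^2\le\tfrac32g\,\partial_s\chi .
\]
Integrating over $[s_*,1]$, we find
\[
\chi_*^{-1}-s_*\ge\tfrac32g\,(\chi_*-\chi(1))-o(\sqrt g)\ge\sqrt g/5 .
\]
By the second inequality in \eqref{eq:diff}, $\chi^{-1}-s$ is non-increasing for all $s$. Therefore $\chi(\mu L^2)^{-1}\ge\mu L^2+\sqrt g/5\ge\sqrt g/10$.
\end{proof}

\begin{proposition}\label{prop:sb}
For all $\lambda>0$ and $\mu\in\RR$, the $\Phi^4$ model satisfies the Stefan--Boltzmann bound with a constant that is independent of $\vep$.
\end{proposition}
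\begin{proof}
By \eqref{eq:doubling} we may reduce every period to at most $L_*$, at the cost of a factor $\lesssim r^d$ in $\log Z$. It remains to show $\log Z(T)\lesssim b^{-d}$ when all periods are at most $L_*$ and the time period $b$ is the shortest.

Let $T'$ be a cover of $T$ with periods $\ge1$. For the model with mass parameter $s$, put
\[
\Gamma(s)=\log Z(T)-\frac{|T|}{|T'|}\log Z(T').
\]
This does not depend on the additive constant in $V$, and $\Gamma(\mu)\to\log Z(T)$ as $T'$ grows.

For fixed $\vep,T,T'$ we have $\Gamma(s)\to0$ as $s\to\infty$. Indeed, by Jensen's inequality the quartic term changes $\log Z$ by $O(1/s)$. Without that term and without the constant, $|T|^{-1}\log Z(T)=-\frac12\vep^{-d}\sqrt{s+c_\vep}+o(1)$ on every torus. Consequently,
\[
\Gamma(\mu)=\frac{|T|}2\int_\mu^\infty\big(G^T_s(0)-G^{T'}_s(0)\big)\,ds .
\]
By Lemma \ref{lem:cover}, the integrand is at most $\sum_{n\ne0}G_s^{T'}(n)$, where $n$ runs over the lifts of the origin.

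Let $\mu_1=\max(\mu,m_0^2+1)$. For $s\ge\mu_1$ we use \eqref{eq:intG}. For $\mu\le s\le\mu_1$, monotonicity and \eqref{eq:diff} bound the integrand by
\[
G^T_{\mu_1}(0)-G^{T'}_{\mu_1}(0)+(\mu_1-\mu)B^T_\mu\le\sum_{n\ne0}G^{T'}_{\mu_1}(n)+(\mu_1-\mu)B^T_\mu .
\]
By monotonicity, $G^{T'}_{\mu_1}$ is at most the left side of \eqref{eq:intG}. Moreover, $|T|B^T_\mu=\sum_k\hat G(k)^2\lesssim1$ by \eqref{eq:ir} and Lemma \ref{lem:small}. Altogether,
\[
\log Z(T)\lesssim1+|T|\sum_{n\ne0}|n|^{-D}e^{-c|n|},
\]
where $n$ now runs over the period lattice of $T$.

The number of non-zero $n$ with $|n|\le\ell$ is $\lesssim(\ell/b)^d$ for $\ell<\max_jL_j$, and $\lesssim\ell^D/|T|$ otherwise. So the right side is $\lesssim|T|b^{-D}+\log(2/b)$. As $|T|\le b$, this is $\lesssim b^{-d}$.
\end{proof}

\section{The continuum limit}\label{sec:limit}

Fix $\lambda>0$ and $\mu\in\RR$. Let $\Lambda_N$ have spacing $\vep=2^{-N}$ and periods $2^N$, so that its number of sites is polynomial in $1/\vep$. Let $H_N=H_{\Lambda_N}-E_{\Lambda_N}$, with ground state $\Omega_N$. For real $f\in C_c(\RR^d)$ we put
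\[
\Phi_N(f)=\vep^d\sum_xf(x)\Phi_x,\qquad W_N(f)=e^{i\Phi_N(f)} .
\]
The first two subsections construct a limit theory. They use standard tools, and their purpose is to provide a definite net to which Theorem \ref{thm:lattice} applies.

\subsection{Construction of the net}

\begin{lemma}\label{lem:exp}
Let $\Psi$ be a unit vector in the spectral subspace $H_N\le E$, and let $f$ be supported in a cube of side $L_*/4$. Then, for $a\in\RR$,
\[
\langle\Psi,e^{\Phi_N(f)}\Psi\rangle\le C_E\,e^{C\vep^d\sum_xf(x)^2},\qquad\langle\Psi,e^{a\Phi_x}\Psi\rangle\le C_E\,e^{Ca^2/\vep}.
\]
\end{lemma}
\begin{proof}
Apply Proposition \ref{prop:chess}, with $\beta=r=L_*/4$, to bounded truncations of $e^{\Phi_N(f)}$. We have $Z(T_Q)\lesssim1$, and \eqref{eq:ghs} bounds the expectation of the $2^D$ insertions. By \eqref{eq:ir} and Lemma \ref{lem:small}, the equal-time covariance on $T_Q$ is $\lesssim(1+|k|)^{-1}$ in momentum space. This gives both bounds.
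\end{proof}

Choose a free ultrafilter and form the ultraproduct of the lattice Hilbert spaces. A vector in it is called \emph{tight} if it lies in the closure of the sequences with uniformly bounded energy. On the tight vectors, the sequence $(e^{itH_N})$ defines a strongly continuous group $e^{itH}$ with $H\ge0$, and $(e^{-\beta H_N})$ defines $e^{-\beta H}$.

The two non-negative operators $W_N(\pm f)^*H_NW_N(\pm f)$ have the sum $2H_N+\vep^d\sum_xf(x)^2$. Hence $(W_N(f))$ preserves tightness and defines a unitary $W(f)$. By Lemma \ref{lem:exp} it is strongly continuous in $f$, for the $L^2$ norm on a fixed compact support. We put
\[
W_t(f)=e^{itH}W(f)e^{-itH},\qquad\Omega=(\Omega_N).
\]

\begin{definition}
Let $\cH$ be the subspace generated from $\Omega$ by all $W_t(f)$. For bounded open $\cO\subset\RR\times\RR^d$, let $\cA(\cO)\subset\cB(\cH)$ be the von Neumann algebra generated by the $W_t(f)$ with $\{t\}\times\supp f\subset\cO$. We call $(\cA,H,\Omega)$ a \emph{scaling limit} of the $\Phi^4$ model.
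\end{definition}

The dyadic lattice translations act on $\cH$. By the continuity in $f$ they extend to a continuous representation of $\RR^d$. Thus the net is covariant under spacetime translations, and $\Omega$ is invariant.

\begin{remark}\label{rem:nongauss}
By Lemma \ref{lem:exp}, the Euclidean correlation functions of the limit are the limits of those on the lattice. By Griffiths' inequality and Lemma \ref{lem:bfs}, the field does not vanish. For $h\ge0$, \eqref{eq:skel} and Young's inequality give
\[
U_4(h,h,h,h)\le-6\lambda(1-9\lambda B)\int(G*h)^4 .
\]
For $\mu=m^2$ large and $h$ a bump of width $1/m$, Lemma \ref{lem:bfs} shows that the right side is negative, uniformly in $N$. The limit is then not Gaussian.
\end{remark}

\subsection{Localization on the lattice}

Theorem \ref{thm:lattice} concerns strictly local lattice operators. We show that such operators represent the generators of the net. The method, a truncation of large fields followed by a Lieb--Robinson iteration, is familiar from work on anharmonic lattices; compare \cite{NRSS,LS}. We put $c=9$ and make no attempt to optimize this speed.

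\begin{proposition}\label{prop:local}
Let $t\in\RR$ and $\eta>0$, and let $X$ be the set of sites within distance $c|t|+\eta$ of $\supp f$. There are unitaries $w_N$ on $L^2(\RR^X)$ such that $(w_N)$ acts as $W_t(f)$ on tight vectors.
\end{proposition}
\begin{proof}
\emph{Truncation.} Let $M=\vep^{-3/4}$, and let $\zeta\in C_c^\infty(\RR)$ equal $1$ on $[-1,1]$. In $H_N$, replace the polynomial \eqref{eq:phi4} by $\tilde V(\Phi)=\zeta(\Phi/M)V(\Phi)$, and call the result $\tilde H$. By scaling, $\tilde V''$ has a Fourier transform with $L^1$ norm $\lesssim M^2+\vep^{-1}$. For small $\vep$ this implies, for bounded $A$,
\begin{equation}\label{eq:oplip}
\|[\tilde V'(\Phi_x),A]\|\le\vep^{-2}\|[\Phi_x,A]\| .
\end{equation}
Let $\Psi$ be a unit vector of energy at most $E$. By Lemma \ref{lem:exp}, the variable $\Phi_x$ has Gaussian tails $C_Ee^{-\vep\Phi_x^2/C}$ in each state $e^{-isH_N}\Psi$. Since $\vep M^2=\vep^{-1/2}$, the norm $\|(H_N-\tilde H)e^{-isH_N}\Psi\|$ is smaller than any power of $\vep$. By Duhamel's formula, $(e^{-it\tilde H})$ acts as $e^{-itH}$ on tight vectors. As $W(f)$ preserves tightness, $(e^{it\tilde H}W_N(f)e^{-it\tilde H})$ acts on them as $W_t(f)$.

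\emph{Propagation.} Write
\[
\tilde H=\tilde H_X+\tilde H_{X^c}-\vep^{d-2}\sum\Phi_x\Phi_y ,
\]
with the sum over neighbors $x\in X$, $y\notin X$. Put
\[
w(s)=e^{is\tilde H_X}W_N(f)e^{-is\tilde H_X},\qquad u_x(s)=\|[\Phi_x,w(s)]\| .
\]
The Heisenberg equation for $\Phi_x$ and \eqref{eq:oplip} give, for $s\ge0$,
\[
u_x(s)\le s|f(x)|+\vep^{-2}\int_0^s(s-s')\Big((2d+1)u_x(s')+\sum_{y\sim x}u_y(s')\Big)ds',
\]
and similarly for $s\le0$. Let $x$ be a boundary site of $X$. It is at least $n_0$ steps away from $\supp f$, where $n_0\ge(c|t|+\eta/2)/\vep$ for small $\vep$. Iterating, and using $4d+1\le9$ and $c>3e$, we obtain for $|s|\le|t|$
\[
u_x(s)\le|t|\,\|f\|_\infty\sum_{n\ge n_0}\frac{(3|t|/\vep)^{2n}}{(2n)!}\le2|t|\,\|f\|_\infty\,4^{-n_0}.
\]
By Duhamel's formula again, for $t\ge0$,
\[
\big\|\big(e^{it\tilde H}W_N(f)e^{-it\tilde H}-w(t)\big)\Psi\big\|\le\vep^{d-2}\sum\int_0^tu_x(s)\,\big\|\Phi_ye^{-i(t-s)\tilde H}\Psi\big\|\,ds .
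\]
Under $\tilde H$ the field solves a linear wave equation with a force whose norm is polynomial in $1/\vep$. The norms $\|\Phi_z\Psi\|$ and $\|\Pi_z\Psi\|$ are also polynomially bounded. So the last factor is polynomial in $1/\vep$, and the right side tends to zero. The same holds for $t\le0$. We may thus take $w_N=w(t)$.
\end{proof}

In particular, $\cA(\cO)$ and $\cA(\tilde\cO)$ commute if $|x-\tilde x|>c|t-\tilde t|$ for all $(t,x)\in\cO$ and $(\tilde t,\tilde x)\in\tilde\cO$.

\subsection{Nuclearity and entanglement}

Let $\cO_r=\{(t,x):c|t|+|x|<r/2\}$. Every bounded region is contained in some $\cO_r$. The mutual information of a normal state $\omega$ on $\cM\,\bar\otimes\,\cN$ is the relative entropy $I=S(\omega\,\|\,\omega_\cM\otimes\omega_\cN)$. We can now collect our results.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$, $\lambda>0$ and $\mu\in\RR$, and let $(\cA,H,\Omega)$ be a scaling limit of the $\Phi^4$ model. Let $r\ge1$.
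\begin{itemize}
\item[(1)] For $0<p\le1$ and $0<\beta\le1$, the map $\Theta_\beta(A)=e^{-\beta H}Ae^{-\beta H}$ on $\cA(\cO_r)$ satisfies
\[
\|\Theta_\beta\|_p\le\exp\big(C_p\,(r/\beta)^d\big).
\]
The same bound holds for $A\mapsto e^{-\beta H}A\Omega$.
\item[(2)] Let $\cO_1\subset\cO_r$ and $0<\delta\le1$, and let $\cO_2$ contain all time translates of $\cO_1$ by $|t|\le\delta$. Put $\cM=\cA(\cO_1)$ and $\cN=\cA(\cO_2)'$. Then $m\otimes n\mapsto mn$ extends to a normal representation of $\cM\,\bar\otimes\,\cN$.
\item[(3)] In the situation of (2), the vacuum satisfies $I\le C_\eta\,(r/\delta)^{d+\eta}$ for every $\eta>0$.
\end{itemize}
The constants depend only on $d,\lambda,\mu$, and on $p$ or $\eta$.
\end{theorem}

\begin{proof}
(1) We may assume that $r$ and $\beta$ are dyadic. Let $O$ be the cube of side $r$ centered at the origin. By Proposition \ref{prop:local}, each generator of $\cA(\cO_r)$ is represented by a sequence of unitaries on $L^2(\RR^O)$. These sequences generate a $C^*$-algebra, which is represented on $\cH$. By Kaplansky's theorem, the image of its unit ball is strongly dense in the unit ball of $\cA(\cO_r)$.

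Fix $n$. For large $N$, Theorem \ref{thm:lattice} and Proposition \ref{prop:sb} provide spaces of operators of dimension at most $n$ that approximate the lattice maps. Their ultraproduct, compressed to $\cH$, is a space $W\subset\cB(\cH)$ of dimension at most $n$. It approximates $\Theta_\beta$ to the same accuracy on a strongly dense subset of the unit ball. The operators within a given distance of $W$ form a weak* closed set, so the approximation holds on the whole unit ball. Hence
\[
d_n(\Theta_\beta)\le\exp\big(C_\gamma(r/\beta)^d\big)(1+n)^{-\gamma}
\]
for every $\gamma>0$, and Lemma \ref{lem:widths} applies. The second claim follows by evaluation on $\Omega$.

(2) We adapt the argument of \cite{BDF}. Let $P$ and $P_k$ be the spectral projections of $H$ for $[0,E]$ and $[k,k+1)$, and let $\Psi=P\Psi$ be a unit vector. Apply (1) with $p=1/2$ and $\beta=\min(1,(r^d/(k+1))^{1/D})$. This gives
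\begin{equation}\label{eq:block}
\|m\mapsto P_kmP\|_{1/2}\le\exp\big(E+Cr^d+C(r(k+1))^{d/D}\big).
\end{equation}
Fix $\gamma\in(d/D,1)$. Choose an even real $g_1\in C_c^\infty(-1,1)$ with $g_1(0)=1/2\pi$, such that $\hat g_1(\omega)=\int g_1(t)e^{it\omega}dt$ and its derivative are $O(e^{-2|\omega|^\gamma})$. For $m\in\cM$ put
\[
m_y=\int g_1(t/\delta)\,e^{-ity}\,e^{itH}me^{-itH}\,dt .
\]
This operator commutes with $\cN$. It arises from $m$ by multiplying the energy transfer $\omega$ with $\delta\,\hat g_1(\delta(\omega-y))$.

On the range of $P$ the energy transfer is at least $-E$. We may therefore cut off the multiplier smoothly below $-E$. The $L^1$ norm of a function is controlled by the $H^1$ norm of its Fourier transform. It follows that $\|m_y\Psi\|\le C_E\|m\|e^{-|\delta y|^\gamma}$ for $y\le0$. Thus
\[
R(m)=\int_{-\infty}^0m_y\Psi\,dy
\]
is well defined. For $n\in\cN$, Fourier inversion gives $\langle\Psi,nm\Psi\rangle=\int\langle\Psi,nm_y\Psi\rangle\,dy$. For $y>0$ we commute $m_y$ past $n$ and use $(m_y)^*=(m^*)_{-y}$. This shows that the integral converges absolutely, and that
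\begin{equation}\label{eq:bdf}
\langle\Psi,mn\Psi\rangle=\langle\Psi,nR(m)\rangle+\langle R(m^*),n\Psi\rangle .
\end{equation}
The map $R$ has the multiplier $f(\omega)=\int_{\delta\omega}^\infty\hat g_1$. On $P_kmP$ we may cut off $f$ smoothly outside $[k-E,k+1]$. Hence
\[
R(m)=\sum_{k\ge0}\int f_k(t)\,e^{itH}P_kmP\,e^{-itH}\Psi\,dt,\qquad\|f_k\|_{L^1}\le C_E\,e^{-(\delta k)^\gamma}.
\]
By \eqref{eq:block}, $\|R\|_{1/2}<\infty$. So \eqref{eq:bdf} takes the form
\begin{equation}\label{eq:decomp}
\langle\Psi,mn\Psi\rangle=\sum_i\varphi_i(m)\psi_i(n),\qquad\sum_i\big(\|\varphi_i\|\|\psi_i\|\big)^{1/2}\le3\|R\|_{1/2}^{1/2},
\end{equation}
with normal functionals $\varphi_i,\psi_i$. This is a normal state on $\cM\,\bar\otimes\,\cN$. The vectors $\Psi$ of bounded energy are dense, and (2) follows.

(3) Take $\Psi=\Omega$ and $E=0$. The maximum over $k$ of $C(r(k+1))^{d/D}-\frac12(\delta k)^\gamma$ is $\lesssim(r/\delta)^{d\gamma/(D\gamma-d)}$. This exponent tends to $d$ as $\gamma\to1$. So $\log\|R\|_{1/2}\le C_\eta(r/\delta)^{d+\eta}$ for a suitable $\gamma$.

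We now dominate the vacuum state $\omega$ by a product functional, in the spirit of \cite{HS,PW}. In \eqref{eq:decomp} we may assume $\|\varphi_i\|=\|\psi_i\|$. Write $\varphi_i$ as a combination, with coefficients $\pm1,\pm\sqrt{-1}$, of four positive normal functionals of norm at most $\|\varphi_i\|$. Let $\varphi_i^+$ be their sum, and define $\psi_i^+$ in the same way. Taking the hermitian part of \eqref{eq:decomp}, we get
\[
\omega\le\sum_i\varphi_i^+\otimes\psi_i^+\le\Big(\sum_i\varphi_i^+\Big)\otimes\Big(\sum_i\psi_i^+\Big)=\kappa\;\sigma\otimes\tau ,
\]
with normal states $\sigma,\tau$ and $\kappa\le144\|R\|_{1/2}$. Finally, we have \cite[Chapter 5]{OP}
\[
S(\omega\|\sigma\otimes\tau)=I+S(\omega_\cM\|\sigma)+S(\omega_\cN\|\tau).
\]
Therefore $I\le S(\omega\|\sigma\otimes\tau)\le\log\kappa$.
\end{proof}

\begin{remark}\label{rem:split}
Statement (2) is the quasi-split property of \cite{BDL90}. Suppose in addition that the vacuum is unique, and cyclic and separating for the local algebras. Then (1) and \cite{BDF} give a type I factor between $\cA(\cO_1)$ and $\cA(\cO_2)$ whenever $\overline{\cO_1}\subset\cO_2$. The cyclic and separating property would follow from the relativistic spectrum condition, which we have not proved for these limits.
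\end{remark}

\section{Outlook}\label{sec:out}

\subsection{Lorentz covariance}
The scaling limits considered here are expected to be unique, and to coincide with the theories obtained from isotropic Euclidean lattices. This would improve the speed $c$ to $1$. In the one-phase region it would also give the intermediate type I factors of Remark \ref{rem:split}.

\subsection{The growth of the mutual information}
The bound in Theorem \ref{thm:main}\,(3) has essentially the exponent of a volume. For $d=2$ one expects an area law $I\lesssim r/\delta$, and for $d=1$ a logarithm. Our argument treats $\cO_1$ as a single tile. An area law would require it to be localized along the boundary.

\subsection{Other models}
Theorem \ref{thm:lattice} uses no property of the potential beyond the Stefan--Boltzmann bound, and it needs neither a mass gap nor a unique vacuum. For general $P(\Phi)_2$ models the missing input is an estimate of Nelson's type on thin tori. For critical lattice models, the theorem reduces the phase space properties of a scaling limit to a bound on the finite-size corrections to the free energy.

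\end{document}
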